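\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\makeatletter
\let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\sS}{s\mathcal{S}}
\newcommand{\Cati}{\mathrm{Cat}_\infty}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dfn}{\textbf}

\title[Fibrant replacement and properness]{Fibrant replacement and properness in the homotopy theory of homotopy theory}
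\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the complete Segal space model category has a fibrant replacement functor which preserves finite limits, as Kan's $\Ex^\infty$ does for spaces. We also show that the analogy with spaces cannot be completed in any model: no cartesian model category for $(\infty,1)$-categories is right proper.
\end{abstract}

\maketitle

\section{Introduction}

Rezk \cite{rezk} proved that the category $\sS$ of simplicial spaces carries a simplicial model category structure whose fibrant objects are the complete Segal spaces, and that this structure is compatible with the cartesian closure. Homotopy theories, or $(\infty,1)$-categories, thus have a model which shares much of the formal behavior of simplicial sets.

Simplicial sets have two further virtues. First, they have an explicit fibrant replacement functor which preserves finite limits, namely Kan's $\Ex^\infty$ \cite{kan}. It allows one to make an object fibrant without losing whatever algebraic structure it carries. Fibrant replacement for complete Segal spaces comes instead from the small object argument, and Rezk points out that it is hard to compute with \cite[\S8]{rezk}. Second, simplicial sets are right proper, and on passing to topological spaces one can even make every object fibrant while keeping the cartesian closure. Rezk's model category is not right proper, but one might hope to repair this by changing the model.

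In this paper we show that the first of these virtues can be added to Rezk's theorem, and that the second cannot be added to it in any model. Our results are as follows.
\begin{enumerate}
\item[(1)] The complete Segal space model category has a fibrant replacement functor $\Ex^\infty$ which is a sequential colimit of explicit right adjoints, and which preserves finite limits and filtered colimits. So does Joyal's model category for quasi-categories \eqref{thm-css}.
\item[(2)] A localization of a category of simplicial presheaves is compatible with the cartesian closure if and only if it has a fibrant replacement functor which preserves finite limits \eqref{thm-general}.
\item[(3)] No cartesian model category for $(\infty,1)$-categories is right proper. In particular, none has all of its objects fibrant. The same holds for $(\infty,n)$-categories for each $n\geq1$ \eqref{cor-nogo}.
\end{enumerate}
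In (3) the model category is not assumed to be simplicial, left proper or cofibrantly generated. Nothing is assumed about its cofibrations beyond the pushout-product axiom.

\subsection{The two constructions}

Suppose that we want maps $A\ra X$ to extend along an inclusion $A\ra B$. The small object argument attaches a copy of $B$ for each such map. We instead enlarge the cells which are mapped into $X$: a cell $d$ is multiplied by one copy of $A$ for each map $d\ra B$ that does not factor through $A$. The result visibly preserves finite limits. Compatibility with the cartesian closure is what makes it weakly equivalent to $X$.

For (3), note that in a right proper model the composite of a string of arrows is represented by an actual map from an interval into the string. We use this map twice, by way of the diagonal, to build an arrow which is strictly fixed by a certain involution. The space of arrows in which it lies is the $3$-sphere with the antipodal involution, and this has no homotopy fixed point.

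\subsection{Other models}

Besides Rezk's, the cartesian models for $(\infty,1)$-categories include quasi-categories \cite{jt} and the recent Segal space model of Moser and Nuiten \cite{mn}. Simplicial categories form a right proper model \cite{bergner}, and algebraically fibrant objects give models in which every object is fibrant \cite{nikolaus,bh}. Thus each of the two conditions in (3) can be met separately.

Failure of right properness has been observed in particular models; see for instance \cite[4.24]{dkls}. The closest general result is due to Cisinski and to Gepner and Kock \cite[\S7]{gk}: a presentable $\infty$-category is modeled by a right proper localization of simplicial presheaves, with the monomorphisms as cofibrations, exactly when it is locally cartesian closed. That criterion does not extend to arbitrary cartesian models. Ordinary categories are not locally cartesian closed, and yet their canonical model structure is cartesian with all objects fibrant. Our argument is closer in spirit to Lewis's theorem on categories of spectra \cite{lewis}. The configuration of arrows which it uses is a zigzag of the kind studied by Isbell \cite{isbell}.

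As for (1), Barkan and Steinebrunner \cite{bs} give a formula for the Segal space generated by a simplicial space, at the level of $\infty$-categories. Carranza, Kapulkin and Lindsey \cite{ckl} give an analogue of $\Ex$ for quasi-categories with a calculus of fractions. The idea that free constructions on product-preserving functors are homotopically well behaved is familiar from \cite{badzioch,rezk-proper}, and it lies behind our proof. We know of no earlier fibrant replacement functor for complete Segal spaces or quasi-categories which preserves finite limits.

\subsection{Organization of the paper}

Section~\ref{sec-cartesian} fixes conventions, and Section~\ref{sec-results} states the theorems. The extension functor is defined in Section~\ref{sec-ex} and iterated in Section~\ref{sec-iterate}. Sections~\ref{sec-arrow} through~\ref{sec-nogo} prove the non-existence results; they are independent of Sections~\ref{sec-ex} and~\ref{sec-iterate}.

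\section{Cartesian model categories}\label{sec-cartesian}

In this section we collect the general facts that we need. For simplicial spaces we follow the notation of \cite{rezk}. Thus $F(k)$ is the discrete nerve of $[k]$, the subobject $G(k)\subset F(k)$ is its spine, and $\Delta[\ell]$ is regarded as a constant simplicial space.

\subsection{Definitions}

A \dfn{cartesian model category} is a model category $\M$ which is cartesian closed, and in which the pushout-product of two cofibrations is a cofibration that is trivial if either factor is. The terminal object $1$ need not be cofibrant. A \dfn{fibrant replacement functor} is a functor $R$ with fibrant values, together with a natural weak equivalence $X\ra RX$.

We write $\gamma\colon\M\ra\M_\infty$ for the localization of $\M$ at its weak equivalences, as an $\infty$-category. The functor $\gamma$ preserves finite products of fibrant objects, the initial object, and pushouts of spans of cofibrant objects in which one map is a cofibration \cite[\S7.5]{cisinski}. The $\infty$-category modeled by complete Segal spaces is denoted $\Cati$. An $(m,1)$-category is an object of $\Cati$ whose mapping spaces are $(m-1)$-truncated.

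\subsection{Weak cofibrations}

Let $\M$ be cartesian, and fix a trivial fibration $Q\ra1$ with $Q$ cofibrant. Call a map $i$ a \dfn{weak cofibration} if $Q\times i$ is a cofibration, and an object $X$ \dfn{weakly cofibrant} if $Q\times X$ is cofibrant. When $1$ is cofibrant we take $Q=1$, and the word ``weak'' can be ignored.

\begin{lemma}\label{lemma-weak}
Let $\M$ be a cartesian model category.
\begin{enumerate}
\item The functor $\gamma$ preserves all finite products.
\item Cofibrations and the map $\emptyset\ra1$ are weak cofibrations. Weak cofibrations are closed under composition, cobase change and pushout-product.
\item The functor $\gamma$ preserves the pushout of a span of weakly cofibrant objects in which one map is a weak cofibration.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose trivial fibrations $X'\ra X$ and $Y'\ra Y$ with cofibrant sources, and trivial cofibrations $X'\ra X''$ and $Y'\ra Y''$ with fibrant targets. Then $X'\times Y'\ra X\times Y$ is a trivial fibration, and $X'\times Y'\ra X''\times Y''$ is a trivial cofibration.

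In (2) only the last claim needs comment. Write $\square$ for the pushout-product. The diagonal of $Q$ exhibits $Q\times(i\mathbin\square j)$ as a retract of $Q\times Q\times(i\mathbin\square j)\approx(Q\times i)\mathbin\square(Q\times j)$.

For (3), multiply the square by $Q$. It remains a pushout, and each projection $Q\times X\ra X$ is a trivial fibration.
\end{proof}

\subsection{Localizations of simplicial presheaves}\label{subsec-loc}

Let $C$ be a small category. By a \dfn{localization} of simplicial presheaves on $C$ we mean a left Bousfield localization, at a set of maps, of the model structure whose cofibrations are the monomorphisms and whose weak equivalences are objectwise \cite{hirschhorn}. The complete Segal space model category is an example, with $C=\Delta$.

A localization is simplicial and cofibrantly generated. Its weak equivalences include the objectwise ones, and between fibrant objects there are no others. Coproducts, filtered colimits and diagonals of simplicial objects compute homotopy colimits, so they preserve weak equivalences. Finally, all objects are cofibrant and pushout-products of monomorphisms are monomorphisms. Hence a localization is cartesian if and only if its weak equivalences are closed under finite products.

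\section{Fibrant replacement and properness}\label{sec-results}

In this section we state our theorems. The first strengthens \cite[7.2]{rezk}.

\begin{thm}\label{thm-css}
There are functors $\Ex_n\colon\sS\ra\sS$ for $n\geq1$, and natural maps $X\ra\Ex_nX$, with the following properties.
\begin{enumerate}
\item Each $\Ex_n$ has a left adjoint and preserves filtered colimits.
\item Each $X\ra\Ex_nX$ is a trivial cofibration in the complete Segal space model category structure.
\item For every simplicial space $X$, the object
\[
\Ex^\infty X=\colim\,(X\ra\Ex_1X\ra\Ex_2\Ex_1X\ra\cdots)
\]
is a complete Segal space.
\end{enumerate}
Thus $\Ex^\infty$ is a fibrant replacement functor which preserves finite limits and filtered colimits. The corresponding statements hold for Joyal's model structure on simplicial sets, where in addition $X\ra\Ex^\infty X$ is bijective on vertices.
\end{thm}

\begin{thm}\label{thm-general}
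For a localization of simplicial presheaves on a small category, the following are equivalent.
\begin{enumerate}
\item It is cartesian.
\item It has a fibrant replacement functor which preserves finite products.
\item It has a fibrant replacement functor which preserves finite limits.
\end{enumerate}
\end{thm}

Both theorems are proved in Section~\ref{sec-iterate}. The second applies, for instance, to the models for $(\infty,n)$-categories of \cite{rezk-theta}. Here is a typical use of such a functor.

\begin{cor}
Let $\M$ be a cartesian localization of simplicial presheaves, and let $\mathcal T$ be a small category with finite limits. The category of finite limit preserving functors $\mathcal T\ra\M$ has a model structure with objectwise weak equivalences and fibrations.
\end{cor}
\begin{proof}
This category is locally presentable, and the forgetful functor to $\prod_{t\in\mathcal T}\M$ is a right adjoint. By Quillen's path object argument \cite[2.5, 2.6]{bm}, the model structure transfers provided that there is a fibrant replacement functor and that fibrant objects have functorial path objects. These are obtained by composing with the functor of (\ref{thm-general}, 3) and with $(-)^{\Delta[1]}$ respectively.
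\end{proof}

\subsection{Limits of the analogy with spaces}

Kan's functor also preserves fibrations. A fibrant replacement functor which preserves both pullbacks and fibrations forces right properness, so ours cannot do this. Indeed, $d^1\colon F(1)\ra F(2)$ is a fibration, and the weak equivalence $G(2)\ra F(2)$ pulls back along it to the inclusion of the two vertices in $F(1)$. The next theorem shows that this defect belongs to the homotopy theory, and not to the model.

\begin{thm}\label{thm-nogo}
Let $\M$ be a cartesian model category. Suppose that there is a functor $L\colon\Cati\ra\M_\infty$ which preserves finite colimits and finite products, and which is fully faithful on $(4,1)$-categories. Then $\M$ is not right proper.
\end{thm}

\begin{cor}\label{cor-nogo}
Let $n\geq1$ be an integer, and let $\max(n,4)\leq m\leq\infty$. No cartesian model category for the homotopy theory of $(m,n)$-categories is right proper. In particular this holds for $(\infty,1)$-categories.
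\end{cor}
\begin{proof}
For $(\infty,1)$-categories take $L$ to be the identity. In general, the inclusion of $\Cati$ in $(\infty,n)$-categories is fully faithful and has both adjoints. Follow it by the reflection onto $(m,n)$-categories. This reflection preserves finite products, because the presentations of \cite{rezk-theta} are cartesian, and it leaves $(4,1)$-categories unchanged.
\end{proof}

For spaces, the singular complex of the geometric realization is a fibrant replacement functor which preserves finite products and is also a monad. This too has no analogue.

\begin{thm}\label{thm-monad}
Neither the complete Segal space model category nor Joyal's model category admits a monad $T$ which preserves finite products, has fibrant values, and whose unit is a weak equivalence.
\end{thm}

Theorems \ref{thm-nogo} and \ref{thm-monad} are proved in Section~\ref{sec-nogo}.

\begin{rem}
Some restriction on $(m,n)$ is needed in \eqref{cor-nogo}, since spaces and ordinary categories have right proper cartesian models. Our argument does not decide the cases $m=2,3$. These include bicategories, for which Campbell \cite{campbell} has recently given a cartesian model. The argument also makes essential use of diagonal maps, so it says nothing about monoidal model categories whose tensor product agrees with the product only up to weak equivalence.
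\end{rem}

\section{The extension functor}\label{sec-ex}

In this section we construct a single step of the fibrant replacement. We regard simplicial presheaves on $C$ as presheaves of sets on $C\times\Delta$, and we identify an object $d$ of $C\times\Delta$ with the presheaf it represents. Fix a set $\cJ$ of monomorphisms $j\colon A_j\ra B_j$.

\subsection{The formula}

A \dfn{labelled set} is a finite set $S$ with a function $s\mapsto j_s$ to $\cJ$. For a family of objects $Y=(Y_j)_{j\in\cJ}$ we put $Y_S=\prod_{s\in S}Y_{j_s}$. If each $Y_j$ contains $A_j$, let
\[
N_Y(d)=\{\,(j,y)\mid j\in\cJ,\ y\in Y_j(d)\smallsetminus A_j(d)\,\}.
\]
Finite subsets of $N_Y(d)$ are labelled sets. The functor we want has values
\begin{equation}\label{eq-ex}
(\Ex X)(d)=\colim_{S\subset N_B(d)}\hom(d\times A_S,X),
\end{equation}
where $S$ runs over the finite subsets and the transition maps are induced by projections.

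Restriction along $\varphi\colon d'\ra d$ works as follows. Given $S$, let $S'$ be the set of those pairs $(j,\varphi^*b)$, with $(j,b)\in S$, which lie in $N_B(d')$. We precompose with the map $d'\times A_{S'}\ra d\times A_S$ over $\varphi$ whose component at $(j,b)$ is the projection to the factor $(j,\varphi^*b)$ if that pair is in $S'$, and is given by $\varphi^*b\colon d'\ra A_j$ otherwise. That this defines a presheaf will be clear from the second description below.

For example, in simplicial sets let $\cJ$ consist of the inner horn $\Lambda^1[2]\ra\Delta[2]$. Then $\Ex X$ has the same vertices as $X$. An edge of $\Ex X$ is a map $\Delta[1]\times\Lambda^1[2]\ra X$, and it runs from the value at $(0,0)$ to the value at $(1,2)$.

\subsection{A bar construction}

For labelled sets $S$ and $T$, define a simplicial presheaf
\[
\cK(S,T)=\prod_{s\in S}\bigl(A_{j_s}\amalg\{t\in T\mid j_t=j_s\}\bigr).
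\]
An element $f\in\cK(S,T)(d)$ assigns to each $s$ either an element of $T$ with the same label, or an element of $A_{j_s}(d)$. For fixed $d$ these are the morphisms of a category $\cK_d$. The composite $gf$ sends $s$ to $g(f(s))$ in the first case, and to $f(s)$ in the second.

Such an $f$ induces a map $d\times A_T\ra d\times A_S$ over $d$, and hence a function $X^{A_S}(d)\ra X^{A_T}(d)$. If each $Y_j$ contains $A_j$, then $f$ also induces $f^*\colon Y_T(d)\ra Y_S(d)$. All of this is compatible with restriction in $d$. We therefore have a two-sided bar construction, which is a simplicial object in simplicial presheaves:
\[
\BAR_n(Y)=\coprod_{S_0,\dots,S_n}X^{A_{S_0}}\times\cK(S_0,S_1)\times\dots\times\cK(S_{n-1},S_n)\times Y_{S_n}.
\]
Here the $S_i$ run over representatives of the isomorphism classes of labelled sets. Let $\Phi(Y)$ be the coequalizer of $\BAR_1(Y)\rightrightarrows\BAR_0(Y)$.

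\begin{lemma}\label{lemma-bar}
For each $d$, the simplicial set $[n]\mapsto\BAR_n(Y)(d)$ has contractible components, and its set of components is
\[
\Phi(Y)(d)\approx\colim_{S\subset N_Y(d)}X^{A_S}(d).
\]
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the category whose objects are pairs $(S,y)$ with $y\in Y_S(d)$, and whose morphisms $(S,y)\ra(T,z)$ are the $f\in\cK_d(S,T)$ with $f^*z=y$. The simplicial set in question is the Bousfield--Kan homotopy colimit over $\mathcal E$ of the diagram of sets $(S,y)\mapsto X^{A_S}(d)$.

Let $\mathcal P$ be the poset of finite subsets of $N_Y(d)$. Each $T\in\mathcal P$ has a tautological element $z_T\in Y_T(d)$, and $T\mapsto(T,z_T)$ defines a functor $\mathcal P\ra\mathcal E$. Consider a morphism $f\colon(S,y)\ra(T,z_T)$. If $y_s\in A_{j_s}(d)$, then necessarily $f(s)=y_s$. Otherwise, necessarily $f(s)=(j_s,y_s)\in T$. So $f$ exists if and only if $T$ contains all the pairs $(j_s,y_s)$ which lie in $N_Y(d)$, and it is then unique.

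It follows that each comma category $(S,y)\downarrow\mathcal P$ has an initial object. Thus $\mathcal P\ra\mathcal E$ is homotopy cofinal \cite[19.6.7]{hirschhorn}, and we may compute the homotopy colimit over $\mathcal P$. Since $\mathcal P$ is filtered, this is weakly equivalent to the ordinary colimit.
\end{proof}

In particular $\Phi(A)\approx X$, because $N_A(d)$ is empty. We define $\Ex X=\Phi(B)$, which has the values \eqref{eq-ex}. Let $\eta\colon X\ra\Ex X$ be the map $\Phi(A)\ra\Phi(B)$.

\begin{prop}\label{prop-ex}
The functor $\Ex$ has the following properties.
\begin{enumerate}
\item It preserves finite limits.
\item For each $j\in\cJ$ and each $a\colon A_j\ra X$, the map $\eta a$ extends to a map $B_j\ra\Ex X$.
\item If the maps of $\cJ$ are weak equivalences in a cartesian localization, then so is $\eta\colon X\ra\Ex X$, for every $X$.
\end{enumerate}
\end{prop}
\begin{proof}
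Part (1) holds because \eqref{eq-ex} is a filtered colimit of representable functors of $X$.

For (2), let $S$ be a one-element set with label $j$. The map $a$ is a point of $X^{A_S}$, and so gives
\[
B_j\ra X^{A_S}\times B_S\subset\BAR_0(B)\ra\Ex X.
\]
An element $b\in A_j(d)$ is a morphism $S\ra\emptyset$ in $\cK_d$. This morphism identifies the image of $b$ with $a(b)\in X(d)=X^{A_\emptyset}(d)$, as required.

For (3), consider the square
\[
\xymatrix{
{\diag\BAR(A)}\ar[r]\ar[d] & {\diag\BAR(B)}\ar[d]\\
{X}\ar[r]^-{\eta} & {\Ex X.}
}
\]
The vertical maps are objectwise weak equivalences, by \eqref{lemma-bar} and the realization lemma for bisimplicial sets. Each map $\BAR_n(A)\ra\BAR_n(B)$ is a coproduct of maps of the form $Z\times A_S\ra Z\times B_S$. These are weak equivalences, since weak equivalences are closed under finite products. By \eqref{subsec-loc} the top map is a weak equivalence, and hence so is $\eta$.
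\end{proof}

\section{Iterating the extension functor}\label{sec-iterate}

In this section we prove \eqref{thm-general} and \eqref{thm-css}.

\begin{proof}[Proof of \eqref{thm-general}]
Clearly (3) implies (2). Suppose that $R$ is as in (2), and that $f$ and $g$ are weak equivalences. Then $Rf$ and $Rg$ are objectwise weak equivalences, and hence so is $R(f\times g)\approx Rf\times Rg$. Thus $f\times g$ is a weak equivalence, which gives (1).

Now assume (1). Let $\cJ$ be a set of generating trivial cofibrations, and let $\lambda$ be a regular cardinal such that each $A_j$ is $\lambda$-presentable. Put $R_0X=X$ and $R_{\alpha+1}X=\Ex R_\alpha X$, and take colimits along the maps $\eta$ at limit ordinals. Filtered colimits commute with finite limits and preserve weak equivalences. So by (\ref{prop-ex}, 1 and 3) and induction, each $R_\alpha$ preserves finite limits and each $X\ra R_\alpha X$ is a weak equivalence. Any map $A_j\ra R_\lambda X$ factors through some $R_\alpha X$ with $\alpha<\lambda$, and so extends over $B_j$ by (\ref{prop-ex}, 2). Thus $R_\lambda X$ is fibrant.
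\end{proof}

\begin{proof}[Proof of \eqref{thm-css}]
Call a simplicial space \emph{finite} if it has finitely many non-degenerate bisimplices. Finite simplicial spaces are finitely presentable, are finite in each bidegree, and are closed under finite products.

Let $E$ be the discrete nerve of the contractible groupoid on two objects $x$ and $y$. Let $E^{(3)}\subset E$ be the finite subobject generated by the $3$-simplex $xyxy$. For a Segal space $W$, the restriction map $\Map(E,W)\ra\Map(E^{(3)},W)$ is a weak equivalence \cite[6.2, 11.1]{rezk}. Hence $W$ is complete if and only if evaluation at $x$ is a weak equivalence $\Map(E^{(3)},W)\ra W_0$ \cite[6.4]{rezk}.

Let $j_1,j_2,\dots$ be a list of the following maps:
\begin{enumerate}
\item[(a)] the pushout-products of the boundary inclusions $\dot F(k)\ra F(k)$ with the horn inclusions $\Lambda^t[\ell]\ra\Delta[\ell]$, for $\ell\geq1$;
\item[(b)] the pushout-products of the boundary inclusions $\dot\Delta[\ell]\ra\Delta[\ell]$ with the maps $G(k)\ra F(k)$ for $k\geq2$, and with $x\colon F(0)\ra E^{(3)}$.
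\end{enumerate}
These are trivial cofibrations between non-empty finite objects. A simplicial space has the extension property for all of them if and only if it is a complete Segal space.

Let $\Ex_n$ be the extension functor for $\cJ=\{j_1,\dots,j_n\}$. Now $N_B(d)$ is a finite set, so that
\[
(\Ex_nX)(d)=\hom(d\times A_{N_B(d)},X).
\]
Since $d\times A_{N_B(d)}$ is finite, this proves (1). Each $A_j$ has a vertex, so the projection $d\times A_{N_B(d)}\ra d$ has a section and $\eta$ is a monomorphism. Together with (\ref{prop-ex}, 3) and \cite[7.2]{rezk}, this proves (2). A map from the domain of $j_i$ to $\Ex^\infty X$ factors through a finite stage, which we may take to be beyond the $i$th. It then extends at the next stage by (\ref{prop-ex}, 2). This proves (3).

For Joyal's model structure, let $j_1,j_2,\dots$ list the inner horn inclusions. Define $\Ex_n$ on simplicial sets by the same formula, with $d=\Delta[k]$. Only the claim that $\eta$ is a weak equivalence needs a new argument. Let $p^*$ be the functor which regards a simplicial set as a discrete simplicial space. It is a left Quillen equivalence to the complete Segal space model category \cite[4.11]{jt}, and all objects are cofibrant, so it preserves and reflects weak equivalences. Since each $\Delta[\ell]$ is connected, formula \eqref{eq-ex} shows that $p^*\Ex_nX$ is the extension of $p^*X$ with respect to $p^*j_1,\dots,p^*j_n$. Thus (\ref{prop-ex}, 3) applies. Finally, an inner horn contains every vertex of its simplex, so $N_B(\Delta[0])$ is empty and $\eta$ is bijective on vertices.
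\end{proof}

\section{A strictly invariant arrow}\label{sec-arrow}

In this section and the next, $\M$ and $L$ are as in \eqref{thm-nogo}, and $C_2=\{1,\tau\}$ is the group of order two. We build a $C_2$-object $X$ of $\M$, and give a condition under which it contains an invariant arrow. All pushouts formed here are preserved by $\gamma$, by \eqref{lemma-weak}.

\subsection{Intervals}

Factor the fold map as a cofibration $1\amalg1\ra J$ followed by a trivial fibration $J\ra1$. Write $\partial[1]$ for the set of two objects of $[1]$. Choose a cofibration $Q\amalg Q\ra I_0$ which represents $L\partial[1]\ra L[1]$, and let $\partial I=1\amalg1\ra I$ be its cobase change along $Q\amalg Q\ra1\amalg1$. Thus $J$ models a point and $I$ models an arrow.

Each of these objects has two endpoints, written $0$ and $1$. We write $Y\vee Y'$ for the result of gluing the endpoint $1$ of $Y$ to the endpoint $0$ of $Y'$; it again has endpoints $0$ and $1$. Let
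\[
A=J^-\vee I\vee J^+,\qquad P=A\vee I\vee J\vee I\vee A,
\]
where $J^-$ and $J^+$ are copies of $J$. Then $\gamma A\simeq L[1]$ and $\gamma P\simeq L[4]$. Call the five pieces of $P$, in order, $P_1,\dots,P_5$. We need the following collapse maps, all of which preserve endpoints:
\begin{itemize}
\item $\pi^-\colon P\ra A$ is the identity on $P_1$, and is constant at $1$ on the other pieces;
\item $\pi^+\colon P\ra A$ is the identity on $P_5$, and is constant at $0$ on the other pieces;
\item $\lambda^-\colon A\ra J$ is the identity on $J^-$, and is constant at $1$ on $I\vee J^+$;
\item $\lambda^+\colon A\ra J$ is the identity on $J^+$, and is constant at $0$ on $J^-\vee I$.
\end{itemize}
We also choose a trivial cofibration $A\ra\widehat A$ with $\widehat A$ fibrant.

\subsection{The object $X$}

Let $V^-$ and $V^+$ be two copies of the square $I\times A$. Let $U^-\ra V^-$ be the pushout-product of $\partial I\ra I$ with $J^+\ra A$. Let $U^+\ra V^+$ be the pushout-product of $\partial I\ra I$ with $J^-\ra A$. Informally, $U^-$ consists of the two sides of a square and a strip along its top, while $U^+$ consists of the two sides and a strip along the bottom. Attach the side $1\times A$ of $V^-$ and the side $0\times A$ of $V^+$ to $\widehat A$, to obtain a weak cofibration
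\[
U=U^-\cup_A\widehat A\cup_AU^+\ \longrightarrow\ V=V^-\cup_A\widehat A\cup_AV^+.
\]

Let $K$ be the circle made from two copies of $J$, with the antipodal action. That is, $K$ is the pushout of the $C_2$-objects
\[
C_2\times J\la C_2\times(1\amalg1)\ra C_2,
\]
where the right-hand map is $(g,0)\mapsto g$ and $(g,1)\mapsto\tau g$. It has two vertices $k_0$ and $k_1=\tau k_0$, and an edge $\kappa\colon J\ra K$ from $k_0$ to $k_1$.

Define $X$ to be the pushout of
\begin{equation}\label{eq-X}
U\la U\times K\ra V\times K,
\end{equation}
with $C_2$ acting through $K$.

We describe maps by formulas in variables, as one may in any category with finite products. We write $(t,a)^\pm$ for elements of $V^\pm$, and $[v,k]$ for the image in $X$ of $(v,k)\in V\times K$. When $v$ comes from $U$ this does not depend on $k$, and we write $[v]$. In particular $X$ has two invariant points, $x_0=[(0,0)^-]$ and $x_1=[(1,1)^+]$.

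\begin{lemma}\label{lemma-collar}
There are equalities of maps $I\times A\ra X$:
\[
[(t,a)^-,k_0]=[(t,a)^-,\kappa\lambda^+a],\qquad
[(t,a)^+,k_1]=[(t,a)^+,\kappa\lambda^-a].
\]
\end{lemma}
\begin{proof}
The object $I\times A$ is a pushout of $I\times(J^-\vee I)$ and $I\times J^+$. On the first of these $\kappa\lambda^+a=k_0$. The second maps to $U^-$, where the $K$-coordinate is immaterial. This proves the first equality, and the second is symmetric.
\end{proof}

We state the next result in a form which covers both \eqref{thm-nogo} and \eqref{thm-monad}. Let $\M\ra\N$ be a functor which preserves finite products and pushouts; we omit it from the notation.

\begin{prop}\label{prop-invariant}
Let $c$ be an object of $\M$ with a map $(i_0,i_1)\colon Q\amalg Q\ra c$. Suppose that there are maps $\rho\colon c\ra P$ and $H\colon c\times J\ra\widehat A$ in $\N$ such that $\rho i_0$ and $\rho i_1$ are constant at the endpoints $0$ and $1$ of $P$, and
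\[
H(x,0)=\pi^-\rho x,\qquad H(x,1)=\pi^+\rho x.
\]
Then there is a map $e\colon c\ra X$ in $\N$ with $\tau e=e$, such that $ei_0$ and $ei_1$ are constant at $x_0$ and $x_1$.
\end{prop}
\begin{proof}
Since $\M$ is cartesian closed, $P\times c\times K\times K$ is an iterated pushout of the objects $P_i\times c\times K\times K$. The same is then true in $\N$. So we may define $\Psi\colon P\times c\times K\times K\ra X$ piece by piece:
\[
\Psi(p,x,k,l)=
\begin{cases}
[(0,\pi^-\rho x)^-] & \text{for $p\in P_1$,}\\
[(p,\pi^-\rho x)^-,k] & \text{for $p\in P_2=I$,}\\
[H(x,p)] & \text{for $p\in P_3=J$,}\\
[(p,\pi^+\rho x)^+,l] & \text{for $p\in P_4=I$,}\\
[(1,\pi^+\rho x)^+] & \text{for $p\in P_5$.}
\end{cases}
\]
These formulas agree at the four junctions, because the sides of both squares lie in $U$ and because of the boundary values of $H$. The variable $k$ occurs only on $P_2$, and $l$ only on $P_4$.

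We claim that
\begin{align*}
\Psi(p,x,k_0,l)&=\Psi(p,x,\kappa\lambda^+\pi^-\rho x,\,l),\\
\Psi(p,x,k_1,l)&=\Psi(p,x,\kappa\lambda^+\pi^-p,\,l).
\end{align*}
Each equality need only be checked on $P_2$. There the first is \eqref{lemma-collar} with $a=\pi^-\rho x$. The second holds because $\pi^-p=1$ on $P_2$, and $\kappa\lambda^+(1)=k_1$. On substituting $p=\rho x$, the two right-hand sides become the same. Hence
\begin{equation}\label{eq-first}
\Psi(\rho x,x,k_0,l)=\Psi(\rho x,x,k_1,l).
\end{equation}

In the same way we have
\begin{align*}
\Psi(p,x,k,k_1)&=\Psi(p,x,k,\,\kappa\lambda^-\pi^+\rho x),\\
\Psi(p,x,k,k_0)&=\Psi(p,x,k,\,\kappa\lambda^-\pi^+p).
\end{align*}
These need only be checked on $P_4$, where $\pi^+p=0$. Hence
\begin{equation}\label{eq-second}
\Psi(\rho x,x,k,k_0)=\Psi(\rho x,x,k,k_1).
\end{equation}

Put $e(x)=\Psi(\rho x,x,k_0,k_0)$. Then $\tau e(x)=\Psi(\rho x,x,k_1,k_1)$, which equals $e(x)$ by \eqref{eq-first} and \eqref{eq-second}. The values of $ei_0$ and $ei_1$ are read off from the formulas on $P_1$ and $P_5$.
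\end{proof}

\section{Homotopy fixed points}\label{sec-fixed}

In this section we show that $X$ has no invariant arrow from $x_0$ to $x_1$, even up to coherent homotopy. An \emph{equivariant} map in an $\infty$-category $\mathcal C$ means a morphism of $\operatorname{Fun}(BC_2,\mathcal C)$. The objects $L[1]$ and $L\partial[1]$ are given the trivial action.

\begin{prop}\label{prop-no-fixed}
The equivariant map $(x_0,x_1)\colon L\partial[1]\ra\gamma X$ does not extend to an equivariant map $L[1]\ra\gamma X$.
\end{prop}

We first identify $\gamma X$. Let $\Gamma=[2]\times[1]$, and let $\Gamma_0\ra\Gamma$ be the subcategory generated by the five solid arrows in
\[
\xymatrix{
{(0,1)}\ar[r] & {(1,1)}\ar@{.>}[r] & {(2,1)}\\
{(0,0)}\ar[u]\ar@{.>}[r] & {(1,0)}\ar[u]\ar[r] & {(2,0).}\ar[u]
}
\]
The poset $\Gamma_0$ is freely generated by these arrows, as an $\infty$-category. Give $S^1$ the antipodal action, and let $\Xi$ be the pushout in $\Cati$ of
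\[
\Gamma_0\la\Gamma_0\times S^1\ra\Gamma\times S^1.
\]

\begin{lemma}\label{lemma-identify}
There is an equivariant equivalence $\gamma X\simeq L\Xi$ under $L\partial[1]$, where $x_0$ and $x_1$ correspond to $(0,0)$ and $(2,1)$.
\end{lemma}
\begin{proof}
The map $U\ra V$ is built from $1$, $J$, $I$, $A$ and $\widehat A$ by products and pushouts which $\gamma$ preserves. The map $\Gamma_0\ra\Gamma$ is built by the same products and pushouts in $\Cati$, with $[0]$ in place of $1$ and $J$, and with $[1]$ in place of $I$, $A$ and $\widehat A$. These are preserved by $L$. Every $\infty$-category occurring in this construction is a poset. Posets form an ordinary category on which $L$ is fully faithful, so no question of coherence arises in matching the two constructions. Thus $\gamma(U\ra V)\simeq L(\Gamma_0\ra\Gamma)$.

The pushout which defines $K$ shows that $\gamma K$ is the pushout of the $C_2$-objects $C_2\la C_2\amalg C_2\ra C_2$, with maps $(1,1)$ and $(1,\tau)$. This is $LS^1$. The lemma now follows on applying $\gamma$ to \eqref{eq-X}.
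\end{proof}

Next we map $\Xi$ to a category whose mapping spaces are evident. Let $D^2$ be the unit disk. Let $Z$ be the topological category with objects $0,1,2,3$, with only identities as endomorphisms and no maps $i\ra j$ for $i>j$, and with
\begin{gather*}
Z(0,1)=Z(2,3)=S^1,\qquad Z(1,2)=\{v\},\qquad Z(0,2)=Z(1,3)=D^2,\\
Z(0,3)=(S^1\times D^2)\cup(D^2\times S^1)\approx S^3.
\end{gather*}
Composition with $v$ on either side is the inclusion $S^1\subset D^2$. The compositions from $Z(2,3)\times Z(0,2)$ and $Z(1,3)\times Z(0,1)$ are the inclusions of the two solid tori. The group $C_2$ fixes the objects and $v$, and acts by $-1$ on the circles and disks. It therefore acts antipodally on $Z(0,3)$. We regard $Z$ as a $C_2$-object of $\Cati$.

\begin{lemma}\label{lemma-to-Z}
There is an equivariant functor $\Xi\ra Z$ whose restriction to $\partial[1]=\{(0,0),(2,1)\}$ is the pair of invariant objects $(0,3)$.
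\end{lemma}
\begin{proof}
Define a strictly invariant functor $\Gamma_0\ra Z$ as follows. The left and right vertical arrows go to the identities of $0$ and $3$, and the middle one goes to $v$. The two solid horizontal arrows go to the centers of $Z(0,2)$ and $Z(1,3)$.

Let $\Omega$ be the $C_2$-space of extensions of this functor to $\Gamma$. An extension over the left square is a point $f\in Z(0,1)$ with a path from $vf$ to the center of $Z(0,2)$. An extension over the right square is a point $g\in Z(2,3)$ with a path from $gv$ to the center of $Z(1,3)$. Since disks are contractible, restriction to the two dotted arrows is an equivariant equivalence $\Omega\ra S^1\times S^1$.

By the definition of $\Xi$, equivariant functors $\Xi\ra Z$ under $\Gamma_0$ correspond to equivariant maps $S^1\ra\Omega$. The diagonal is such a map.
\end{proof}

\begin{proof}[Proof of \eqref{prop-no-fixed}]
Let $Z\ra Z'$ be the reflection of $Z$ into $(4,1)$-categories. Then $Y=Z'(0,3)$ is the $3$-truncation of $S^3$. Suppose that an extension $L[1]\ra\gamma X$ exists. By \eqref{lemma-identify} and \eqref{lemma-to-Z} we obtain an equivariant map $L[1]\ra LZ'$ under $L\partial[1]$. Since $L$ is fully faithful on $(4,1)$-categories, it comes from an equivariant functor $[1]\ra Z'$ under $\partial[1]$. This is a homotopy fixed point of $Y$, that is, a section of $Y_{hC_2}\ra BC_2$.

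The map $\mathbb{RP}^3\simeq(S^3)_{hC_2}\ra Y_{hC_2}$ is $4$-connected, and so it is injective on $H^4(-;\mathbb F_2)$. Hence $H^4(Y_{hC_2};\mathbb F_2)=0$. But $H^4(BC_2;\mathbb F_2)\neq0$, so there is no section.
\end{proof}

\section{Proofs of the non-existence theorems}\label{sec-nogo}

It remains to produce the maps $\rho$ and $H$ of \eqref{prop-invariant} in each of the two situations.

\begin{proof}[Proof of \eqref{thm-nogo}]
Suppose that $\M$ is right proper. Choose a weak equivalence $P\ra\widehat P$ with $\widehat P$ fibrant. The arrow $0\ra4$ of $[4]$ gives a morphism $I_0\ra\widehat P$ in $\Ho\M$, whose restriction to $Q\amalg Q$ is the class of the endpoint map $Q\amalg Q\ra P\ra\widehat P$. By the homotopy extension property, it is represented by a map which extends the endpoint map.

Factor this map as a weak equivalence $I_0\ra I_1$ followed by a fibration $I_1\ra\widehat P$, and put $I_2=I_1\times_{\widehat P}P$. By right properness, $I_2\ra I_1$ is a weak equivalence. Factor the evident map $Q\amalg Q\ra I_2$ as a cofibration $Q\amalg Q\ra c$ followed by a weak equivalence. Then $c$ is cofibrant, and $Q\amalg Q\ra c$ represents $L\partial[1]\ra L[1]$. The composite $\rho\colon c\ra I_2\ra P$ preserves endpoints.

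The maps $\pi^-\rho,\pi^+\rho\colon c\ra\widehat A$ both represent maps $L[1]\ra L[1]$ which fix the endpoints. Since $L$ is fully faithful on posets, they are equal in $\Ho\M$. Now $c\amalg c\ra c\times J$ is a cofibration and $c\times J\ra c$ is a trivial fibration, so $c\times J$ is a cylinder object for $c$. As $\widehat A$ is fibrant, there is a homotopy $H\colon c\times J\ra\widehat A$ from $\pi^-\rho$ to $\pi^+\rho$.

Apply \eqref{prop-invariant} with $\N=\M$. We obtain a strictly equivariant map $e\colon c\ra X$ under $Q\amalg Q$, where $C_2$ acts trivially on $c$. Its image under $\gamma$ contradicts \eqref{prop-no-fixed}.
\end{proof}

\begin{proof}[Proof of \eqref{thm-monad}]
Let $\M$ be either of the two model categories, with $L$ the identity and $Q=1$. Suppose that $T$ is such a monad, and let $\N$ be its Kleisli category. The functor $\M\ra\N$ preserves pushouts because it is a left adjoint. It preserves finite products because $T$ does.

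Take $c=I$. Since $P\ra TP$ is a fibrant replacement, the arrow $0\ra4$ is represented by a map $\rho\colon I\ra TP$ which preserves endpoints. As before, the two composites $I\ra TP\rightrightarrows T\widehat A$ induced by $\pi^-$ and $\pi^+$ are equal in $\Ho\M$. Since $T\widehat A$ is fibrant, they are joined by a homotopy $H\colon I\times J\ra T\widehat A$.

Regarded as morphisms of $\N$, the maps $\rho$ and $H$ satisfy the hypotheses of \eqref{prop-invariant}. We obtain a map $e\colon I\ra TX$ in $\M$ with $T(\tau)\,e=e$, whose endpoints are the images of $x_0$ and $x_1$. The unit $X\ra TX$ is an equivariant map and a weak equivalence, so this again contradicts \eqref{prop-no-fixed}.
\end{proof}

\end{document}
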